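# Sharp relaxation rates and a regularity threshold for hypersingular Riesz dynamics on closed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the gradient flow of the Riesz $s$-energy, $s>1$, of $N$ particles on a closed curve. Hardin, Saff, Shu and Tadmor proved that on a $C^4$ curve, for $N$ large, the energy is within $\epsilon$ of its minimum after time $O(1/\epsilon)$. We prove exponential relaxation, uniformly in $N$ and in the initial data, with the optimal exponent $8\pi^2(s+1)\zeta(s)$ and an optimal finite-$N$ error. We also control every individual gap. The unit tangent only needs modulus of continuity $o(h^{1/2})$, and the conclusion fails on some $C^{1,1/2}$ curves. On smooth curves every trajectory reaches the minimal energy up to an error smaller than any power of $1/N$. On analytic curves the error is $O(e^{-cN})$.

## 1. Introduction

### 1.1 Setting

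Fix $s>1$ and write $\tilde\zeta=\zeta(s)/s$. Let $\mathbf x:\mathbb T=\mathbb R/\mathbb Z\to\mathbb R^d$ be injective and $C^1$, with $|\mathbf x'|=1$. A configuration is a strictly increasing sequence $Z=(z_i)_{i\in\mathbb Z}$ with $z_{i+N}=z_i+1$. Its energy is
$$E(Z)=N^{-s-1}\sum_{1\le i<j\le N}K(z_i,z_j),\qquad K(y,z)=\tfrac1s|\mathbf x(y)-\mathbf x(z)|^{-s}.$$
For $N$-periodic sequences put $\langle v\rangle=\frac1N\sum_{i=1}^Nv_i$ and $\|v\|_p=\langle|v|^p\rangle^{1/p}$. Gradients refer to the inner product $\langle vw\rangle$, so $(\nabla E)_i=N\partial_{z_i}E$. We study the flow of [1]:
$$\dot Z=-\nabla E(Z),\qquad \frac{dE}{dt}=-D,\qquad D:=\|\nabla E\|_2^2 .$$
Solutions exist by Peano's theorem. They are global because $E$ blows up at collisions. Our upper bounds hold for every solution, so uniqueness is not needed. Put
$$E_{\min}=\min E,\qquad V=E-E_{\min},\qquad u_i=N(z_{i+1}-z_i),\qquad \beta=\max_i|u_i-1|.$$

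### 1.2 Previous results

Martínez-Finkelshtein, Maymeskul, Rakhmanov and Saff [2] proved that $E_{\min}\to\tilde\zeta$ on rectifiable curves, and that global minimizers satisfy $\|u-1\|_1\to0$. Borodachov [3] found the next term of $E_{\min}$ on smooth closed curves. For the circle a complete expansion is known [4].

The best long-time result I know of is due to Hardin, Saff, Shu and Tadmor [1]. If $\mathbf x\in C^4$ and $\epsilon>0$, then
$$E(t)\le\tilde\zeta(1+\epsilon)\quad\text{and}\quad\|u(t)-1\|_1\le C\sqrt\epsilon\qquad\text{for }N>N_0(\epsilon),\ t\ge C/\epsilon. \tag{1}$$
No rate for $N_0(\epsilon)$ is stated there.

On the real line, Oelschläger [5] and recently McSwiggen and Serfaty [6] derived the porous medium equation from these dynamics on bounded time intervals. Those results do not give long-time estimates on a curve, where $E$ need not be convex.

### 1.3 New results

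We assume that $|\mathbf x'(y)-\mathbf x'(z)|=o(|y-z|^{1/2})$ uniformly. Equivalently, there is a concave nondecreasing function $\omega$ on $[0,1]$ such that
$$|\mathbf x'(z+h)-\mathbf x'(z)|^2\le h\,\omega(h),\qquad \omega(0+)=0. \tag{T}$$
Define
$$\mu=4\pi^2(s+1)\zeta(s),$$
$$\sigma_N=\sum_{k=1}^Nk^{-s}\omega(\tfrac kN),\qquad \tau_N=\sum_{k=1}^Nk^{-s}\tfrac kN\,\omega(\tfrac kN),\qquad \eta_N=\sum_{k=1}^Nk^{-s}(\tfrac kN)^2 .$$
The three sequences tend to $0$ by dominated convergence. Constants may depend on $s$, the curve and $\omega$. They never depend on $N$, $t$ or the solution.

**Theorem 1 (exponential relaxation).** Assume (T). For all $N\ge2$ and $t>0$, every solution satisfies
$$E(t)-E_{\min}\le C\big(1+t^{-s/(s+2)}\big)e^{-2\mu t}+C\sigma_N^2, \tag{2}$$
and $|E_{\min}-\tilde\zeta|\le C\tau_N$. There are constants $N_0$ and $T$ such that, for $N\ge N_0$ and $t\ge T$,
$$\max_i\big|N(z_{i+1}(t)-z_i(t))-1\big|\le C(e^{-\mu t}+\sigma_N). \tag{3}$$

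If $\mathbf x\in C^{1,\alpha}$ with $\frac12<\alpha\le1$, we may take $\omega(h)=Ch^{2\alpha-1}$. Evaluating $\tau_N+\sigma_N^2$ then gives, for $t\ge1$,
$$|E(t)-\tilde\zeta|\le C(e^{-2\mu t}+\rho_N),\qquad 
\rho_N=\begin{cases}N^{-2}\log N,&(s,\alpha)=(3,1),\\ N^{1-s}+N^{2-4\alpha},&\text{otherwise.}\end{cases} \tag{4}$$
Thus for $0<\epsilon<1$, (1) holds as soon as $t\ge\frac1{2\mu}\log\frac1\epsilon+C$ and $\rho_N\le c\epsilon$. Moreover, it holds with the maximum norm in place of $\|\cdot\|_1$.

**Theorem 2 (smooth curves).** If $\mathbf x\in C^\infty$, fix any integer $m\ge1$ and let $\varepsilon_N=N^{-m}$; constants may then depend on $m$. If $\mathbf x$ is real analytic, let $\varepsilon_N=e^{-cN}$ with a suitable $c>0$. Take $\omega(h)=Ch$. For $N\ge N_0$ and $t\ge1$, every solution satisfies
$$E(t)-E_{\min}\le Ce^{-(2\mu-C\sigma_N)t}+C\varepsilon_N .$$
Also $\beta(t)\le C\eta_N$ for $t\ge C\log N$. In particular, every critical point has energy at most $E_{\min}+C\varepsilon_N$.

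**Theorem 3 (pinning on rough curves).** Let $\frac12\le\alpha<1$ and $s>4\alpha-1$. There are a planar $C^{1,\alpha}$ curve and $c>0$ with the following property. For infinitely many $N$, there is an open, forward invariant set of configurations which contains a local minimizer and on which
$$E\ge\max(E_{\min},\tilde\zeta)+cN^{2-4\alpha}.$$

For $\alpha=\frac12$ this covers every $s>1$, and the excess energy does not tend to zero. So even the qualitative statement (1) fails if $o(|y-z|^{1/2})$ is weakened to $O(|y-z|^{1/2})$.

**Theorem 4 (optimality).**

(a) On every curve satisfying (T), for each large $N$, some solution satisfies $V(t)\ge ce^{-2\mu t}-C\sigma_N^2$ and $\beta(t)\ge ce^{-\mu t}-C\sigma_N$ for all $t\ge0$.

(b) On every such curve, for each $N\ge4$ and $t\in(0,1]$, some solution satisfies $E(t)\ge ct^{-s/(s+2)}$.

(c) For every $s>1$ and $\frac12<\alpha\le1$, some planar $C^{1,\alpha}$ curve has, for infinitely many $N$, a stationary solution with $E\ge\tilde\zeta+c\rho_N$.

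We do not claim that the errors in Theorem 2 are optimal.

### 1.4 Sources of ideas

The pressure in Section 3 is a periodic version of the "total repulsion" of [1], where the first identity in (9) also appears. Convexity of the flat energy on ordered configurations is used in [1] and [6]. The localization in Lemma 6 follows Sjöstrand's proof of Wiener's lemma for matrices [7]. Lemma 9 is a discrete two-point maximum principle in the spirit of Kruzhkov and of Andrews and Clutterbuck [8]. Hull functions and ordered barriers come from the theory of the Frenkel–Kontorova model [9]. Theorem 2 has analogues for the lengths of periodic orbits in convex billiards [10, 11]. All the estimates we need are proved below.

## 2. Comparison with a flat energy

We usually drop the subscript $N$. Concavity gives $\omega(h)\ge\omega(1)h$, so
$$\sigma\ge c/N,\qquad \sigma\ge\tau\ge c\eta,\qquad \eta\ge c\max(N^{1-s},N^{-2}).$$
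Put $u_{i,k}=N(z_{i+k}-z_i)=u_i+\dots+u_{i+k-1}$. Averages are always taken over $i$, so $\langle u_{i,k}\rangle=k$. Define
$$E_0=\frac1s\sum_{k\ge1}\langle u_{i,k}^{-s}\rangle,\qquad H=E_0-\tilde\zeta,\qquad R=E-E_0 .$$
The function $E_0$ is convex. By Jensen's inequality $H\ge0$, with equality at the equally spaced configurations $Z^\theta=(\theta+i/N)_i$. Keeping only the excess in the term $k=1$ gives
$$H\ge\tfrac1s\langle u^{-s}-1+s(u-1)\rangle\ge\langle(1-u)_+^2\rangle\ge\tfrac14\|u-1\|_1^2. \tag{5}$$
Regrouping the terms of $E_0$ by pairs of particles gives
$$R=N^{-s-1}\sum_{1\le i<j\le N}r(z_i,z_j)-\tilde\zeta N^{-s},\qquad r(y,z)=K(y,z)-\frac1s\sum_{n\in\mathbb Z}|y-z+n|^{-s}.$$
Chords are no longer than arcs, so $r\ge-C_s$, where $C_s$ depends only on $s$.

**Lemma 5.** The following hold, even without the condition $\omega(0+)=0$.

(i) $E_0-CN^{1-s}\le E\le CE_0$.

(ii) $\|\nabla R\|_1\le C\sigma E_0$. If $\beta\le\frac12$, then $\|\nabla R\|_\infty\le C\sigma$.

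(iii) $|E(Z^\theta)-\tilde\zeta|\le C\tau$ and $|E(Z^\theta)-E(Z^0)|\le C\sigma^2$ for all $\theta$.

*Proof.* Let $0<h\le\frac12$, $y=z+h$ and $\Delta=\mathbf x(y)-\mathbf x(z)$. Since $\mathbf x$ is a $C^1$ embedding, $|\Delta|\ge ch$. Together with $r\ge-C_s$, this gives (i).

Integrating the identity $\mathbf x'(a)\cdot\mathbf x'(b)=1-\frac12|\mathbf x'(a)-\mathbf x'(b)|^2$ gives
$$|\Delta|^2=h^2\big(1+O(h\omega(h))\big),\qquad \Delta\cdot\mathbf x'(a)=h\big(1+O(h\omega(h))\big)\quad(z\le a\le y).$$
Since $h^{-s}\omega(h)\ge\omega(1)>0$, it follows that
$$|r|\le Ch^{1-s}\omega(h)+C,\qquad |\partial_yr|+|\partial_zr|\le Ch^{-s}\omega(h). \tag{6}$$
The function $\omega$ is nondecreasing and $h^{-s}\omega(h)$ is nonincreasing. Hence $v^{-s}\omega(v/N)\le\omega(k/N)(v^{-s}+k^{-s})$ for $0<v,k\le N$. Therefore
$$|(\nabla R)_i|\le C\sum_{k=1}^{N-1}\omega(k/N)\big(u_{i,k}^{-s}+u_{i-k,k}^{-s}+k^{-s}\big).$$
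Jensen's inequality gives $\langle u_{i,k}^{-s}\rangle\le k^{-s}\langle u^{-s}\rangle\le sk^{-s}E_0$. If $\beta\le\frac12$, then $u_{i,k}\ge k/2$. These two facts prove (ii).

The first bound in (iii) follows from (6) and $N^{1-s}\le C\tau$. For the second, $\theta\mapsto E(Z^\theta)$ has period $1/N$ and derivative $\langle\nabla R\rangle=O(\sigma)$, and $1/N\le C\sigma$. ∎

Parts (i) and (iii) already give $|E_{\min}-\tilde\zeta|\le C\tau$.

## 3. Static estimates

Define the pressure across the $i$th gap by
$$p_i=\sum_{a\le i<b}\big(N(z_b-z_a)\big)^{-s-1},$$
where $a,b$ range over $\mathbb Z$. Differentiating $E_0$ gives
$$(\nabla E_0)_i=N\sum_{k\ge1}\big(u_{i,k}^{-s-1}-u_{i-k,k}^{-s-1}\big)=N(p_i-p_{i-1}). \tag{7}$$
Consequently
$$\max p-\min p\le G:=\|\nabla E_0\|_1. \tag{8}$$
Summing over the gaps between each pair $a<b$ gives
$$\langle up\rangle=sE_0,\qquad \langle p\rangle=\sum_{k\ge1}k\langle u_{i,k}^{-s-1}\rangle. \tag{9}$$
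Since $u>0$ and $\langle u\rangle=1$, (8) and (9) imply $\|p-sE_0\|_\infty\le G$.

**Lemma 6.** Every configuration satisfies $(E_0/\tilde\zeta)^{1+1/s}\le sE_0+G$. There is $G_0>0$ such that $G\le G_0$ implies $\beta\le CG$.

*Proof.* The first claim follows from $E_0\le\tilde\zeta(\min u)^{-s}$ and $(\min u)^{-s-1}\le\max p$. We prove the second in three steps.

*Step 1: the gaps are bounded above and below.* Convexity gives $\frac1s(v^{-s}-k^{-s})\le v^{-s-1}(k-v)$. By (9) and (5),
$$H\le\langle p\rangle-\langle up\rangle=\langle(1-u)(p-sE_0)\rangle\le G\|u-1\|_1\le2G\sqrt H .$$
So $H\le4G^2$ and $\|p-\zeta(s)\|_\infty\le G+4sG^2$. For $G_0$ small, $\zeta(s)/2\le p_i\le2\zeta(s)$ for all $i$.

Since $u_i^{-s-1}\le p_i$, all gaps satisfy $u_i\ge c$. It follows that
$$\zeta(s)/2\le p_i\le\sum_{k\ge1}k\big(u_i+c(k-1)\big)^{-s-1}.$$
Because $s>1$, the right side tends to $0$ as $u_i\to\infty$. Hence $u_i\le C$.

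*Step 2: a linear equation.* Put $f=u-1$. For an interval $I\subset\mathbb Z$ with $k$ elements, the mean value theorem and Step 1 give
$$k^{-s-1}-\Big(\sum_{j\in I}u_j\Big)^{-s-1}=c_I\sum_{j\in I}f_j,\qquad ck^{-s-2}\le c_I\le Ck^{-s-2}.$$
Summing over $I\ni i$ gives $\zeta(s)-p=Af$, where $A_{ij}=\sum_{I\ni i,j}c_I$. We have
$$0\le A_{i,i+n}\le a_n:=C(1+|n|)^{-s},\qquad \sum_na_n<\infty.$$
Write $|\cdot|$ for the norm of $\ell^2(\mathbb Z)$. The one-point intervals show that $(Ag,g)=\sum_Ic_I(\sum_{j\in I}g_j)^2\ge c|g|^2$. Thus $|Ag|\ge c|g|$ on $\ell^2(\mathbb Z)$.

*Step 3: localization.* Fix an integer $L\ge1$, and call a set of $2L+1$ consecutive integers a window. Let $M$ be the largest $\ell^2$ norm of the periodic sequence $f$ on a window, attained on the window centred at $i_0$. Put
$$\chi_i=\min\{1,(2-|i-i_0|/L)_+\}.$$
Then
$$(A(\chi f))_i=\chi_i(Af)_i+\sum_nA_{i,i+n}(\chi_{i+n}-\chi_i)f_{i+n}.$$
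For fixed $n$, the sequence $\chi_{i+n}-\chi_i$ is bounded by $\min(1,|n|/L)$ and supported in four windows. Hence
$$cM\le|A(\chi f)|\le2\sqrt L\,\|Af\|_\infty+2M\sum_na_n\min(1,|n|/L).$$
The last sum tends to $0$ as $L\to\infty$. Choose $L$, depending only on $s$, so that the last term is at most $cM/2$. Then $\beta\le M\le C\|p-\zeta(s)\|_\infty\le CG$. ∎

By Lemma 5(ii), $G\le\sqrt D+C\sigma E_0$. Lemma 6 and Lemma 5(i) therefore give, for all $N\ge2$,
$$E^{1+1/s}\le CE_0^{1+1/s}\le C'(1+\sqrt D). \tag{10}$$
In particular $E_0\le C$ when $D\le1$. So there is $\delta_0>0$ such that, for large $N$,
$$D\le\delta_0\quad\Longrightarrow\quad\beta\le C(\sqrt D+\sigma). \tag{11}$$

For a periodic sequence $w$, put $(\partial w)_i=N(w_{i+1}-w_i)$. If $\langle w\rangle=0$, then $\|w\|_\infty\le\|\partial w\|_1$. We write $E_0''[w]$ for the second derivative of $E_0$ in the direction $w$.

**Lemma 7.** If $\beta\le\frac12$ and $\langle w\rangle=0$, then
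$$E_0''[w]\ge(\mu-C\beta-C\eta)\|w\|_2^2\qquad\text{and}\qquad E_0''[w]\ge c\|\partial w\|_2^2 .$$

*Proof.* We have
$$E_0''[w]=(s+1)N^2\sum_{k\ge1}\langle u_{i,k}^{-s-2}(w_{i+k}-w_i)^2\rangle .$$
The term $k=1$ gives the second bound. Since $u_{i,k}\le(1+\beta)k$, it suffices to prove the first bound at $Z^0$. There the form is diagonal in the Fourier basis, with eigenvalues
$$\mu_N(n)=4(s+1)N^2\sum_{k\ge1}k^{-s-2}\sin^2(\pi nk/N),\qquad1\le|n|\le N/2.$$
The term $k=1$ gives $\mu_N(n)\ge16n^2$, which exceeds $\mu$ for $|n|\ge n_0(s)$. For $|n|<n_0$, the inequality $|\sin^2x-x^2|\le x^2\min(1,x^2)$ gives
$$|\mu_N(n)-\mu n^2|\le C\sum_{k\ge1}k^{-s}\min(1,k^2/N^2)\le C\eta. \tag{12}$$
This proves the first bound. ∎

**Lemma 8.** There is $\beta_0>0$ such that the following holds for large $N$. Suppose $\beta(Z)\le\beta_0$, and choose $\theta$ so that $w=Z-Z^\theta$ has mean zero. Then
$$c\|w\|_2^2-C\sigma^2\le V\le C(\beta^2+\sigma^2). \tag{13}$$
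After decreasing $\delta_0$, every configuration with $D\le\delta_0$ satisfies
$$V\le\frac D{2\mu}+C\big(D^{3/2}+\sigma\sqrt D+\sigma^2\big). \tag{14}$$

*Proof.* Put $\lambda=\mu-C\beta-C\eta$, which is at least $\mu/2$ for small $\beta_0$ and large $N$. Along the segment from $Z^\theta$ to $Z$ we have $E_0''[w]\ge\lambda\|w\|_2^2$ and $\|\nabla R\|_\infty\le C\sigma$. Also $\nabla E_0(Z^\theta)=0$. Taylor expansion of $E_0$ at the two endpoints gives
$$\tfrac\lambda2\|w\|_2^2-C\sigma\|w\|_2\le E(Z)-E(Z^\theta)\le(\sqrt D+C\sigma)\|w\|_2-\tfrac\lambda2\|w\|_2^2. \tag{15}$$
By (11), this applies to a global minimizer. The left side of (15) is at least $-C\sigma^2$, so Lemma 5(iii) yields
$$0\le E(Z^\theta)-E_{\min}\le C\sigma^2\qquad\text{for every }\theta .$$

The lower bound in (13) now follows from (15). For the upper bound, $u_{i,k}-k$ has mean zero and is bounded by $\beta k$, so $H\le C\beta^2$. In addition, $|R(Z)-R(Z^\theta)|\le C\sigma\beta$.

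Finally, the right side of (15) is at most $(\sqrt D+C\sigma)^2/(2\lambda)$. If $D\le\delta_0$, then (11) gives $\beta\le\beta_0$ and $\lambda\ge\mu-C(\sqrt D+\sigma)$. This proves (14). ∎

## 4. Proof of Theorem 1

We first show that small gap errors cannot grow much, however long the flow runs.

**Lemma 9.** For large $N$, if $\beta(t_0)\le\frac15$, then $\beta(t)\le2\beta(t_0)+C\sigma$ for all $t\ge t_0$.

*Proof.* Let $\gamma=2\beta(t_0)+C_*\sigma$, with $C_*$ a large constant. For large $N$ we have $\gamma\le\frac12$. We claim that for all $t\ge t_0$,
$$|u_{i,k}-k|<\gamma k(N-k)/N\qquad(i\in\mathbb Z,\ 1\le k\le N-1). \tag{16}$$
The case $k=1$ gives the lemma. At $t_0$, (16) holds because $|u_{i,k}-k|\le\beta\min(k,N-k)$.

Consider the first time at which (16) fails, and suppose the lower bound is attained. Put $\phi_l=l-\gamma l(N-l)/N$. Then $u_{i,k}=\phi_k$ for some $i$ and some $1\le k\le N-1$, while $u_{a,l}\ge\phi_l$ for all $a$ and $0\le l\le N$. With $j=i+k$, we must have $\dot z_j-\dot z_i\le0$.

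At this time $\beta\le\frac12$. By (7) and Lemma 5(ii),
$$\dot z_j-\dot z_i\ge N\sum_{l\ge1}\Big[\big(u_{j-l,l}^{-s-1}-u_{i-l,l}^{-s-1}\big)+\big(u_{i,l}^{-s-1}-u_{j,l}^{-s-1}\big)\Big]-C\sigma .$$
Each parenthesis is nonnegative, because
$$u_{i-l,l}-u_{j-l,l}=u_{i-l,k}-u_{i,k}\ge0,\qquad u_{j,l}-u_{i,l}=u_{i+l,k}-u_{i,k}\ge0 .$$
For $l=1$ we also have
$$u_i=u_{i,k}-u_{i+1,k-1}\le\phi_k-\phi_{k-1},\qquad u_j=u_{i,k+1}-u_{i,k}\ge\phi_{k+1}-\phi_k .$$
Thus $u_j-u_i\ge2\gamma/N$, and both gaps lie in $[\frac12,\frac32]$. Hence $\dot z_j-\dot z_i\ge c\gamma-C\sigma>0$ if $C_*$ is large, a contradiction.

If the upper bound in (16) is attained instead, use $\phi_l=l+\gamma l(N-l)/N$. All comparisons reverse and give $\dot z_j-\dot z_i\le-c\gamma+C\sigma<0$, again a contradiction. ∎

*Proof of Theorem 1.* By (10), $\dot E\le-cE^{2+2/s}$ whenever $E$ exceeds a fixed constant. Therefore
$$E(t)\le C\big(1+t^{-s/(s+2)}\big). \tag{17}$$
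This proves (2) for bounded $t$. Since $\sigma\ge c/N$, it also proves (2) for bounded $N$. Assume from now on that $N$ is large.

Put $q=\sqrt{V+\sigma^2}$, which is nonincreasing in time. Suppose $q\le q_0$, where $q_0$ is a small constant with $2\mu q_0^2\le\delta_0$. Either $D\ge2\mu q^2$, or (14) applies and gives $q^2\le D/(2\mu)+C(q^3+\sigma q)$. In both cases
$$\dot q=-\frac D{2q}\le-\mu q+Cq^2+C\sigma .$$
Take $q_0$ so small that $Cq_0\le\mu/4$. If $q(t_0)\le q_0$, we first obtain $q(t)\le q(t_0)e^{-3\mu(t-t_0)/4}+C\sigma$. Inserting this bound into the term $Cq^2$ and integrating again gives
$$q(t)\le Cq(t_0)e^{-\mu(t-t_0)}+C\sigma\qquad(t\ge t_0). \tag{18}$$

Next, $\int_t^{t+1}D\le V(t)$, so $D(t')\le q(t)^2$ for some $t'\in[t,t+1]$. For small $q_0$, (11) and Lemma 9 give
$$q(t)\le q_0\quad\Longrightarrow\quad\beta(t+1)\le Cq(t). \tag{19}$$

Finally, (17) gives $\int_1^\infty D\le C$. For each $\delta\in(0,\delta_0]$ there is therefore a time $t_0\in[1,1+C/\delta]$ with $D(t_0)\le\delta$. By (14), $q(t_0)^2\le C(\delta+\sigma^2)$. This is at most $q_0^2$ for a fixed small $\delta$ and large $N$. Now (18) gives (2), and (19) gives (3). ∎

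## 5. Proof of Theorem 2

We replace the configurations $Z^\theta$ by a family of nearly exact equilibria. Throughout this section $N$ is large, and "regular" means smooth or real analytic according to the case.

Let $\Delta=\mathbf x(z+h)-\mathbf x(z)$. The functions $|\Delta|^2/h^2$ and $\Delta\cdot\mathbf x'(z)/h$ are regular on $\mathbb T\times(-1,1)$ and equal $1+O(h^2)$. The first is positive. So there are regular functions $\kappa_1,\kappa_2,g$ such that, for $0<|h|<1$,
$$r(z,z+h)=|h|^{2-s}\kappa_1(z,h)-g(h), \tag{20}$$
$$(\partial_1K)(z,z+h)=\operatorname{sgn}(h)|h|^{-s-1}\big(1+h^2\kappa_2(z,h)\big). \tag{21}$$

**Lemma 10.** If $\beta\le\frac12$ and $\langle w\rangle=0$, then $E''[w]\ge(\mu-C\beta-C\eta)\|w\|_2^2$.

*Proof.* Represent each pair of particles as $(i,i+k)$ with $1\le k\le N/2$. Then $h=z_{i+k}-z_i$ is comparable to $k/N$ and at most $\frac34$. By (20), the second derivative of $r(z_i,z_{i+k})$ in the direction $w$ has absolute value at most
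$$C\big(h^{2-s}w_i^2+h^{-s}(w_{i+k}-w_i)^2\big).$$
Use $\langle(w_{i+k}-w_i)^2\rangle\le(k/N)^2\|\partial w\|_2^2$ and $\|w\|_2\le\|\partial w\|_2$. Summing gives $|R''[w]|\le C\eta\|\partial w\|_2^2$. By the second bound of Lemma 7, $E''[w]\ge(1-C\eta)E_0''[w]$. The first bound of Lemma 7 finishes the proof. ∎

**Lemma 11.** There is a $1$-periodic function $\psi$ with $\|\psi\|_{C^1}\le C\eta$ and the following property. Put $\varphi(x)=x+\psi(x)$ and $\Phi^\theta=(\varphi(\theta+i/N))_i$. Then for all $\theta$,
$$\|\nabla E(\Phi^\theta)\|_\infty\le C\varepsilon_N,\qquad |E(\Phi^\theta)-E(\Phi^0)|\le C\varepsilon_N .$$

*Proof.* *Step 1: the function space.* In the smooth case let $X=H^{m+1}(\mathbb T)$. In the analytic case let $X$ have norm $\sum_ne^{\varrho|n|}|\hat f(n)|$ with $\varrho>0$ small, and put $\varepsilon_N=e^{-\varrho N/2}$. We use real-valued functions.

In both cases $X$ is a Banach algebra embedded in $C(\mathbb T)$. Translations are isometries, and bounded Fourier multipliers are bounded operators. Moreover,
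$$\hat f(n)=0\text{ for }|n|\le N/2\quad\Longrightarrow\quad\|f\|_\infty\le C\varepsilon_N\|f\|_X. \tag{22}$$

We also need a composition property. Let $J(x,h,\xi)$, with $\xi\in\mathbb R^3$, be regular near $\mathbb T\times[-\frac12,\frac12]\times\{0\}$. Then $f\mapsto J(\cdot,h,f(\cdot))$ is bounded and Lipschitz from a small ball of $X^3$ into $X$, uniformly in $h$. In the smooth case this follows from the chain rule and $H^1\subset L^\infty$. In the analytic case, expand $J=\sum_{\mathbf n}J_{\mathbf n}(x,h)\xi^{\mathbf n}$. For small $\varrho$, Cauchy's estimates give $\|J_{\mathbf n}(\cdot,h)\|_X\le C^{1+|\mathbf n|}$, and the algebra property applies. Only finitely many functions $J$ occur below, and they do not depend on $N$.

*Step 2: the equation.* Define
$$\mathcal F(\psi)(x)=N^{-s}\sum_{k=1}^{N-1}(\partial_1K)\big(\varphi(x),\varphi(x+k/N)\big),$$
so that $(\nabla E(\Phi^\theta))_i=\mathcal F(\psi)(\theta+i/N)$. Put
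$$Q_h(x)=\int_0^1\psi'(x+vh)\,dv,\qquad B_h=(1+Q_h)^{1-s}\kappa_2\big(x+\psi,\,h(1+Q_h)\big).$$
Then $\varphi(x+h)-\varphi(x)=h(1+Q_h)$. Pairing $k$ with $N-k$ and using (21) gives
$$\mathcal F(\psi)={\sum_{1\le k\le N/2}}'\,k^{-s}\left[\frac{(1+Q_h)^{-s-1}-(1+Q_{-h})^{-s-1}}h+h^2\,\frac{B_h-B_{-h}}h\right]_{h=k/N}.$$
The prime means that the term $k=N/2$, if present, has weight $\frac12$. Split $\mathcal F=\mathcal L+\mathcal N$, where
$$\mathcal L\psi=-(s+1){\sum_k}'k^{-s}\,\frac{\psi(x+k/N)-2\psi(x)+\psi(x-k/N)}{(k/N)^2},$$
$$\mathcal N(\psi)={\sum_k}'k^{-s}\int_{-1}^1\Big[(s+1)\big(1-(1+Q_h)^{-s-2}\big)\partial_hQ_h+\tfrac{k^2}{N^2}\,\partial_hB_h\Big]_{h=vk/N}\,dv .$$

Give mean-zero functions $\psi$ the norm $\|\psi''\|_X$. The linear maps sending $\psi$ to $\psi$, $Q_h$ and $\partial_hQ_h$ are bounded into $X$, uniformly in $h$. The function $\partial_hB_h$ is a regular function of $(x,h,\psi,Q_h,\partial_hQ_h)$. By Step 1, $\|\mathcal N(0)\|_X\le C\eta$, and $\mathcal N$ has Lipschitz constant at most $C(\delta+\eta)$ on the ball of small radius $\delta$.

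*Step 3: solving for the low frequencies.* Let $\Pi$ be the projection onto the frequencies $1\le|n|\le N/2$. The operator $\mathcal L$ is a Fourier multiplier. Every term of its symbol is nonnegative, and on these frequencies the term $k=1$ is at least $16n^2$. Hence $\|(\mathcal L^{-1}\Pi f)''\|_X\le C\|f\|_X$.

For a large constant $C_1$ and large $N$, the map $\psi\mapsto-\mathcal L^{-1}\Pi\mathcal N(\psi)$ is therefore a contraction of the ball of radius $C_1\eta$ in the range of $\Pi$. Its fixed point satisfies $\Pi\mathcal F(\psi)=0$ and $\|\mathcal F(\psi)\|_X\le C$. By (22), $\mathcal F(\psi)=c_0+f$, where $c_0$ is a constant and $\|f\|_\infty\le C\varepsilon_N$.

*Step 4: the constant term.* We have
$$\frac d{d\theta}E(\Phi^\theta)=\frac1N\sum_{i=1}^N\big(\mathcal F(\psi)\varphi'\big)(\theta+i/N).$$
The function $E(\Phi^\theta)$ has period $1$, so integration gives $\int_0^1\mathcal F(\psi)\varphi'=0$. Since $\varphi'>0$ and $\int_0^1\varphi'=1$, we get $|c_0|\le\|f\|_\infty$. Both claims follow. ∎

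*Proof of Theorem 2.* Let $\beta(Z)$ be small. By the intermediate value theorem there is $\theta$ such that $w=Z-\Phi^\theta$ has mean zero. On the segment from $\Phi^\theta$ to $Z$, the gap deviation is at most $\beta(Z)+C\eta$. For any $\lambda$ with $\mu/2\le\lambda\le\mu-C\beta(Z)-C\eta$, Lemmas 10 and 11 give
$$\tfrac\lambda2\|w\|_2^2-C\varepsilon_N\|w\|_2\le E(Z)-E(\Phi^\theta)\le\sqrt D\,\|w\|_2-\tfrac\lambda2\|w\|_2^2\le\frac D{2\lambda}. \tag{23}$$
By (11), the left inequality applies to a global minimizer. With Lemma 11, this shows that $E(\Phi^\theta)\le E_{\min}+C_2\varepsilon_N$ for all $\theta$. The right inequality then gives $D\ge2\lambda(V-C_2\varepsilon_N)$.

By (3), after increasing $T$, we may take $\lambda(t)=\mu-C(e^{-\mu t}+\sigma)$ along any solution for $t\ge T$. Thus
$$\frac d{dt}(V-C_2\varepsilon_N)\le-2\lambda(t)(V-C_2\varepsilon_N).$$
Gronwall's inequality and (17) give the energy estimate.

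For the gap estimate take $m=7$. If $t\ge C\log N$, then $V\le CN^{-7}$, so (23) gives $\|w\|_2\le CN^{-7/2}$. Hence $\beta\le C\eta+2N^{3/2}\|w\|_2\le C'\eta$. ∎

## 6. Proof of Theorem 3

We add a sequence of fine corrugations to a circle. Each corrugation holds a nonuniform configuration in place. In Steps 1–3, $c$ and $C$ depend only on $s$ and $\alpha$. Dependence on an intermediate curve $\Gamma$ is written $O_\Gamma$.

**Step 1: monotonicity near the circle.** Let $\Gamma_0(y)=\frac1{2\pi}(\cos2\pi y,\sin2\pi y)$. For a $C^1$ curve $\Gamma$, put $\Delta=\Gamma(y)-\Gamma(z)$ and $\mathbf e=\Delta/|\Delta|$. Then
$$\partial_y\partial_z\tfrac1s|\Delta|^{-s}=|\Delta|^{-s-2}\big[\Gamma'(y)\cdot\Gamma'(z)-(s+2)(\mathbf e\cdot\Gamma'(y))(\mathbf e\cdot\Gamma'(z))\big].$$
For $\Gamma_0$ the bracket equals $-1-s\cos^2\pi(y-z)\le-1$. A $C^1$ perturbation of size $\delta$ changes $\mathbf e$ by $O(\delta)$, uniformly in $y\ne z$.

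So there is $\delta_1>0$ such that every closed curve with $\|\Gamma-\Gamma_0\|_{C^1}\le\delta_1$ is embedded, has speed in $[\frac12,2]$, and has a negative bracket. Rescale such a curve to unit length and parametrize it by arclength. The sign is unchanged, so:

> (M) The velocity of particle $i$ is increasing in $z_j$ for each other particle $j$.

**Step 2: one corrugation.** Let $\Gamma$ be smooth with $\|\Gamma-\Gamma_0\|_{C^1}<\delta_1$. Let $\ell(y)$ be its arclength from $0$ to $y$, divided by its total length. For large even $N$ put
$$a=N^{-1-\alpha},\qquad b=b_0N^{1-2\alpha},\qquad\varphi(x)=x+b\sin2\pi x .$$
Here $b_0\le1/(4\pi)$ is a small positive constant depending only on $s$. Note that $a^2N^3=N^{1-2\alpha}$, and that $aN=N^{-\alpha}=o(b)$ because $\alpha<1$.

Let $y(x)=\ell^{-1}(\varphi(x))$ and $P(x)=\Gamma(y(x))$, so that $\frac14\le|P'|\le3$. Let $\nu(x)$ be the outer unit normal at $P(x)$. Define a new curve $\tilde\Gamma$ by
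$$\tilde\Gamma(y(x))=Y(x):=P(x)+a\cos(\pi Nx)\,\nu(x).$$
Since $|dx/dy|\le8$, for $N$ large in terms of $\Gamma$ we have
$$\|\tilde\Gamma-\Gamma\|_{C^1}\le CN^{-\alpha},\qquad\|\tilde\Gamma-\Gamma\|_{C^2}\le CN^{1-\alpha}. \tag{24}$$

Fix one sign $\pm$, and place particles at $Y(x_j)$, where $x_j=(j\pm\frac14)/N$. With $f(v)=v|v|^{-s-2}$, the Euclidean force on particle $i$ is
$$F_i=N^{-s}\sum_{j\ne i}f\big(Y(x_i)-Y(x_j)\big).$$
We claim that for large $N$,
$$\pm F_i\cdot Y'(x_i)<0\qquad\text{for all }i. \tag{25}$$

Write $j=i+k$ and $h=k/N$, with $0<|k|\le N/2$ and weight $\frac12$ for $k=\pm N/2$. Below, $P'$ and $\nu$ are evaluated at $x_i$.

*The force without corrugation.* Put $A_k=P(x_i)-P(x_i+h)=-hP'+O_\Gamma(h^2)$ and $F_i^0=N^{-s}\sum_kf(A_k)$. Since $f$ is odd, $f(A_k)+f(A_{-k})=O_\Gamma(|h|^{-s})$. Hence $F_i^0=O_\Gamma(1)$.

Up to a factor bounded by $C$, the number $|F_i^0\cdot P'|$ is $|(\nabla E)_i|$ for the unit-length rescaling of $\Gamma$, at the configuration $z_j=\varphi(x_j)$. This configuration has $\beta\le\frac12$ and $|u_{i,k}-u_{i-k,k}|\le Cbk^2/N$. So (7) gives $\|\nabla E_0\|_\infty\le Cb$. Lemma 5(ii), applied to the smooth curve $\Gamma$, gives
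$$\|\nabla R\|_\infty=O_\Gamma(N^{1-s}+N^{-1}\log N)=o(b),$$
because $\min(1,s-1)>2\alpha-1$. Thus $|F_i^0\cdot P'|\le Cb$ for large $N$.

*The effect of the corrugation.* We have
$$Y(x_i)-Y(x_{i+k})=A_k+\xi_k+O_\Gamma(a|h|),$$
where $\xi_k=(-1)^i\sqrt2\,a\nu$ for odd $k$ and $\xi_k=0$ for even $k$. It follows that
$$f\big(Y(x_i)-Y(x_{i+k})\big)-f(A_k)=f(-hP'+\xi_k)-f(-hP')+O_\Gamma(a|h|^{-s-1}).$$
For small $|h|$, this follows from $a\ll|h|$ and the bounds $|f'(v)|\le C|v|^{-s-2}$ and $|f''(v)|\le C|v|^{-s-3}$. For $|h|$ bounded below, both differences are $O_\Gamma(a)$.

Since $\xi_k=\xi_{-k}$ is orthogonal to $P'$, the main terms for $k$ and $-k$ add up to
$$2\xi_k\big(h^2|P'|^2+|\xi_k|^2\big)^{-(s+2)/2}.$$
Summing over $k$ gives
$$F_i=F_i^0+(-1)^i\Lambda_i\,aN^2\nu+O_\Gamma(aN),\qquad c\le\Lambda_i\le C.$$
Also
$$Y'(x_i)=P'\mp(-1)^i\tfrac\pi{\sqrt2}\,aN\nu+O_\Gamma(a).$$
Taking the inner product,
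$$\pm F_i\cdot Y'(x_i)\le Cb-ca^2N^3+O_\Gamma(aN)=\big(Cb_0-c+o(1)\big)N^{1-2\alpha}.$$
For small $b_0$ this proves (25).

**Step 3: iteration.** Apply Step 2 to $\Gamma_{n-1}$ with $N=N_n$ to obtain $\Gamma_n$. The conditions (25) at stage $n$, for both signs, are finitely many strict inequalities. They involve only the positions and tangents of the curve at finitely many fixed values of $y$. They therefore survive sufficiently small $C^1$ perturbations.

By (24), we can choose $N_{n+1}\ge2N_n$ growing so fast that $\Gamma_n$ converges in $C^1$ to a curve $\Gamma_\infty$, all these curves lie within $\delta_1/2$ of $\Gamma_0$, and $\Gamma_\infty$ satisfies the inequalities of every stage. Again by (24),
$$|\Gamma_\infty'(y)-\Gamma_\infty'(z)|\le C|y-z|+C\sum_n\min\big(N_n^{-\alpha},N_n^{1-\alpha}|y-z|\big)\le C|y-z|^\alpha$$
for $|y-z|\le1$. Let $\mathbf x$ be $\Gamma_\infty$, rescaled to unit length and parametrized by arclength. Then $\mathbf x\in C^{1,\alpha}$.

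**Step 4: trapping.** Fix $N=N_n$. Let $z_i^\pm$ be the arclength coordinates on $\mathbf x$ of the parameter values $y((i\pm\frac14)/N)$ from stage $n$. Put
$$U=\{Z: z_i^-<z_i<z_i^+\text{ for all }i\}.$$
The intervals $[z_i^-,z_i^+]$ are disjoint. By (25), all velocities are negative at $(z_i^+)_i$ and positive at $(z_i^-)_i$. By (M), $\dot z_i<0$ on the whole face $z_i=z_i^+$ of $\overline U$, and $\dot z_i>0$ on the whole face $z_i=z_i^-$. Thus $U$ is forward invariant, and the minimum of $E$ over $\overline U$ is attained in $U$.

The normalized arclength functions of $\Gamma_\infty$ and $\Gamma_{n-1}$ differ by $O(N^{-\alpha})$. So every $Z\in U$ satisfies
$$z_i-i/N=b\sin(2\pi i/N)+O(N^{-\alpha}).$$
For large $n$ this sequence has oscillation at least $b$, and hence $\|u-1\|_1\ge b$. By (5) and Lemma 5(i),
$$E(Z)\ge\tilde\zeta+\tfrac14b^2-CN^{1-s}.$$
Lemma 5(iii), with $\omega(h)=Ch^{2\alpha-1}$, gives
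$$E_{\min}\le\tilde\zeta+C(N^{1-s}+N^{-2\alpha}\log N).$$
Both error terms are $o(b^2)$, because $s>4\alpha-1$ and $\alpha<1$. Since $b^2=b_0^2N^{2-4\alpha}$, the theorem follows. ∎

## 7. Proof of Theorem 4

**(a)** Let $v_i=\cos(2\pi i/N)$, and start from $z_i(0)=i/N+av_i$ with $a>0$ small and fixed. Then $\beta(0)\le2\pi a$, and (13) gives $q(0)\le C(a+\sigma)$. Use Lemma 9 for $t\le1$, and (18) and (19) for $t\ge1$. This gives
$$\beta(t)\le Cae^{-\mu t}+C\sigma\qquad(t\ge0),$$
with $C$ independent of $a$.

Let $w$ be as in Lemma 8, and put $M(t)=\langle vw\rangle$. Then $M(0)=a/2$ and $|M|\le\|w\|_2\le\beta$. By (7) and Lemma 5(ii),
$$\dot M=N\sum_{k\ge1}\langle u_{i,k}^{-s-1}(v_{i+k}-v_i)\rangle+O(\sigma).$$
Insert the expansion
$$u_{i,k}^{-s-1}=k^{-s-1}-(s+1)k^{-s-2}N(w_{i+k}-w_i)+O(k^{-s-1}\beta^2),$$
and use $N|v_{i+k}-v_i|\le2\pi k$. With (12), we obtain
$$\dot M=-\mu_N(1)M+O(\beta^2+\sigma)=-\mu M+O(a^2e^{-2\mu t}+\sigma).$$
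Hence $M(t)\ge(a/2-Ca^2)e^{-\mu t}-C\sigma$. Fix $a$ so small that $Ca^2\le a/4$. The claims now follow from $\beta\ge|M|$ and the lower bound in (13).

**(b)** Put $l=t^{1/(s+2)}$, and start from $z_i(0)=li/N$ for $1\le i\le N$. Then $E(0)\le Cl^{-s}$ by Lemma 5(i), so
$$\|Z(t)-Z(0)\|_2^2\le t\int_0^tD\le tE(0)\le Cl^2.$$
By Chebyshev's inequality, at least half of $z_1(t),\dots,z_N(t)$ lie in an interval of length $C'l$. Thus at least $N/4$ gaps have total length at most $C'l$. Jensen's inequality, applied to the corresponding nearest-neighbour terms, gives $E(t)\ge cl^{-s}$.

**(c)** If $\alpha<1$ and $s>4\alpha-1$, use the local minimizers of Theorem 3.

In the other cases we use global minimizers on smooth curves. They satisfy $E\ge\tilde\zeta+R$. By (11) they also satisfy $\beta\to0$, so they are asymptotically equidistributed.

If $\alpha=1$ and $s\ge3$, take the circle. There $r(z,z+h)\ge ch^{2-s}-C_s$ for $0<h\le\frac12$. Hence, for large $N$,
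$$R\ge cN^{-2}\sum_{k\le N/3}k^{2-s}-CN^{1-s}\ge c'\rho_N .$$

In all remaining cases $\rho_N\le2N^{1-s}$. Take a smooth curve of unit length containing the two long sides of a $\frac13\times\delta$ rectangle. Consider pairs of points in the middle thirds of opposite sides, at Euclidean distance less than $2\delta$. They form an open subset of $\mathbb T^2$ of measure at least $c\delta$, and their arc distance is at least $\frac29$. On this set $r\ge c\delta^{-s}-C$, and everywhere $r\ge-C_s$, with constants independent of $\delta$. Equidistribution gives
$$\liminf_{N\to\infty}N^{s-1}R\ge c\delta^{1-s}-C.$$
This is positive for a sufficiently small fixed $\delta$. ∎
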